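\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OM}{\mathrm{OM}}
\newcommand{\GNS}{\mathrm{GNS}}
\renewcommand{\phi}{\varphi}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Spectral Gaps without Löwner's Theorem]{Comparing the KMS and GNS Spectral Gap without Löwner's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

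\begin{document}

\begin{abstract}
    Wirth proved that a $\ast$-preserving map on a von Neumann algebra that contracts the GNS norm of a faithful normal state also contracts the norm associated with any operator monotone function. This implies that the KMS spectral gap of a quantum Markov semigroup is never smaller than its GNS spectral gap, as Fagnola, Poletti, Sasso and Umanità had conjectured in the Gaussian case. We give a short proof of these results in full generality. Besides the spectral theorem, it uses only the definition of operator monotonicity, applied to one inequality between bounded $2\times 2$ operator matrices.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Markov semigroups describe the dynamics of open quantum systems without memory \cite{GKS76,Lin76}, and one of the basic quantities attached to them is the rate at which they approach equilibrium. For a classical Markov semigroup, this rate is commonly measured in the $L^2$ space of an invariant measure. A faithful normal state $\phi$ on a noncommutative von Neumann algebra offers many candidates for the $L^2$ norm: every operator monotone function $f$ with $f(1)=1$ yields a norm $\norm{x}_f=\norm{f(\Delta_\phi)^{1/2}x\Omega_\phi}$, where $\Delta_\phi$ is the modular operator. Each of these norms comes with its own spectral gap. The GNS gap corresponds to $f=1$ and the KMS gap to $f(t)=\sqrt t$.

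In their study of Gaussian quantum Markov semigroups, Fagnola, Poletti, Sasso and Umanità \cite[Section 7]{FPSU25} conjectured that the GNS gap is a lower bound for the KMS gap. After partial results by Fagnola and Li \cite{FL25} and by Li \cite{Li25}, the conjecture was proved by Wirth \cite{Wir26}, for all quantum Markov semigroups with a faithful normal invariant state and for all $f$. He deduced it from an interpolation theorem \cite[Theorem 3.1]{Wir26}, according to which $\ast$-preserving contractions for the GNS norm are contractions for every norm $\norm\cdot_f$.

We know of two routes to this theorem for general $f$. The one taken in \cite{Wir26} belongs to the interpolation theory of Hilbert spaces \cite{Don67,Ame14}. It invokes Löwner's theorem \cite{Low34} to write $f$ as an integral of fractional linear functions, and handles these by a variational formula. Its depth lies in Löwner's theorem, whose proofs are the subject of the monograph \cite{Sim19}. The other route is Petz's argument for the monotonicity of quasi-entropies \cite{Pet85}, sketched in \cite[Section 4]{PS07}. It rests on the chain
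\begin{equation*}
    C^\ast f(\Delta_\phi)C\leq f(C^\ast\Delta_\phi C)\leq f(\Delta_\phi),
\end{equation*}
where $C$ is the induced contraction on the GNS space and the first step is Hansen's inequality \cite{Han80,HP82}. As $\Delta_\phi$ is in general unbounded, one has to give a meaning to the middle term and extend both inequalities to unbounded operators (compare \cite[Section IV.3.a]{Rei25}).

The purpose of this article is to show that the theorem follows in a few lines from the definition of operator monotonicity. We cut off the spectrum of $\Delta_\phi$ at $n$ and multiply $C$ by $1-\frac1n$. Convexity of a quadratic form then gives one inequality between bounded block operators, we apply $f$ to it, and we let $n\to\infty$. Löwner's theorem and the variational formula are not needed. Neither are Hansen's inequality, the operator $C^\ast\Delta_\phi C$, the monotonicity of $f$ on unbounded operators, or the continuity or concavity of $f$.

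The idea of dilating a contraction and dominating the resulting block operator by a diagonal one with a large second entry is Hansen's \cite{Han80}. Spectral cutoffs are standard, and so is the link between matrix monotonicity and interpolation, for which we refer to \cite{Ame14}. Our contribution is the observation that if one truncates and damps first, a single comparison of Hansen's type proves the entire unbounded statement.

The material is arranged in two sections. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:comparison} we prove the Hilbert space inequality (Proposition~\ref{prop:interpolation}) and read off Wirth's interpolation theorem (Theorem~\ref{thm:main}) and the comparison of spectral gaps (Corollary~\ref{cor:gap}).

\section{Preliminaries}\label{sec:prelim}

This section contains only definitions and immediate consequences of the spectral theorem. We write $\IR_+=[0,\infty)$.

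\subsection{Quadratic forms}

For a positive self-adjoint operator $A$ in a Hilbert space $H$, put $Q_A(\xi)=\norm{A^{1/2}\xi}^2$ if $\xi\in\dom(A^{1/2})$ and $Q_A(\xi)=\infty$ for all other $\xi\in H$. Let $e_n=1_{[0,n]}(A)$. If $g\colon\IR_+\to\IR_+$ is nondecreasing, then $g(A)e_n$ is bounded, and monotone convergence gives
\begin{equation}\label{eq:sup}
    Q_{g(A)}(\xi)=\sup_{n\geq 1}Q_{g(A)}(e_n\xi),\quad \xi\in H.
\end{equation}
Being a supremum of continuous functions, $Q_{g(A)}$ is lower semicontinuous.

\subsection{Operator monotone functions}

Let $\OM$ be the set of functions $f\colon\IR_+\to\IR_+$ such that $0\leq A\leq B$ implies $f(A)\leq f(B)$ for \emph{bounded} operators $A$, $B$ on any Hilbert space, and let $\OM_1=\{f\in\OM\mid f(1)=1\}$. Such functions are in particular nondecreasing, so that \eqref{eq:sup} applies to them.

\subsection{Norms induced by a state}

From now on, $M$ is a von Neumann algebra with a faithful normal state $\phi$. We let $M$ act on the GNS space $L^2(M,\phi)$ with cyclic vector $\Omega_\phi$. The modular operator $\Delta_\phi$ is the positive self-adjoint operator associated with the closure of the form $x\Omega_\phi\mapsto\norm{x^\ast\Omega_\phi}^2$. This means that $M\Omega_\phi$ is a core for $\Delta_\phi^{1/2}$ and
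\begin{equation}\label{eq:modular}
    Q_{\Delta_\phi}(x\Omega_\phi)=\norm{x^\ast\Omega_\phi}^2,\quad x\in M.
\end{equation}
No other fact from modular theory will be used. For $f\in\OM_1$ define
\begin{equation*}
    \norm{x}_f^2=Q_{f(\Delta_\phi)}(x\Omega_\phi),\quad x\in M.
\end{equation*}
It is well known that this is finite and defines a norm; we recover this fact in Remark~\ref{rem:growth} and do not use it before. The choice $f=1$ gives the GNS norm $\norm{x}_\GNS=\phi(x^\ast x)^{1/2}$, and $f(t)=\sqrt t$ gives the KMS norm.

\section{Interpolation and spectral gaps}\label{sec:comparison}

We begin with a statement about Hilbert spaces, which is a form of one direction of Donoghue's theorem \cite{Don67}. Its proof contains all the work of this article.

\begin{proposition}\label{prop:interpolation}
    Let $A$ be a positive self-adjoint operator in a Hilbert space $H$, and let $C$ be a linear contraction on $H$ such that $Q_A(C\xi)\leq Q_A(\xi)$ for all $\xi$ in a core for $A^{1/2}$. Then
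    \begin{equation*}
        Q_{f(A)}(C\xi)\leq Q_{f(A)}(\xi),\quad \xi\in H,\ f\in\OM.
    \end{equation*}
\end{proposition}
\begin{proof}
    Fix $n\geq 1$, let $e_n=1_{[0,n]}(A)$, and let $A_n$ be the restriction of $A$ to $K=e_nH$, so that $0\leq A_n\leq n$. By \eqref{eq:sup}, the inequality $Q_A(e_nC\xi)\leq Q_A(\xi)$ holds on the core. Both sides are continuous in the graph norm of $A^{1/2}$, so it holds on $\dom(A^{1/2})\supset K$.

    On $K$, consider the contractions $T=(1-\frac1n)e_nC|_K$ and $D=(1-TT^\ast)^{1/2}$, and define
    \begin{equation*}
        R\colon K\oplus K\to K,\quad R(\xi,\eta)=T\xi+D\eta.
    \end{equation*}
    Since $Q_A$ is convex, we have for $\xi,\eta\in K$
    \begin{equation*}
        Q_A(T\xi+D\eta)\leq \bigl(1-\tfrac1n\bigr)Q_A(e_nC\xi)+\tfrac1nQ_A(nD\eta)\leq Q_A(\xi)+n^2\norm{\eta}^2,
    \end{equation*}
    that is,
    \begin{equation}\label{eq:block}
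        R^\ast A_nR\leq\begin{pmatrix}A_n&0\\0&n^2\end{pmatrix}.
    \end{equation}
    As $RR^\ast=TT^\ast+D^2=1$, the operator $R^\ast A_nR$ is the direct sum of a unitary copy of $A_n$ on $\ran R^\ast$ and of $0$ on $\ker R$. Using first $f(0)\geq 0$ and then \eqref{eq:block}, we get
    \begin{equation*}
        R^\ast f(A_n)R\leq f(R^\ast A_nR)\leq\begin{pmatrix}f(A_n)&0\\0&f(n^2)\end{pmatrix}.
    \end{equation*}
    Now let $\xi\in H$ and evaluate at $(e_n\xi,0)$. This yields
    \begin{equation*}
        Q_{f(A)}\bigl((1-\tfrac1n)e_nCe_n\xi\bigr)\leq Q_{f(A)}(e_n\xi)\leq Q_{f(A)}(\xi).
    \end{equation*}
    The vector on the left converges to $C\xi$ as $n\to\infty$, and $Q_{f(A)}$ is lower semicontinuous.
\end{proof}

\begin{remark}
    The factor $1-\frac1n$ makes room for the off-diagonal entries of $R^\ast A_nR$ in \eqref{eq:block}. The price is the large entry $n^2$, which is invisible on vectors of the form $(\xi,0)$. In the usual proof of Hansen's inequality, this room is made by adding $\varepsilon$ to the argument of $f$, and continuity of $f$ is needed to remove it. Here the approximation acts on the vector instead, so it disappears in the same limit as the spectral cutoff.
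\end{remark}

We can now prove the interpolation theorem.

\begin{theorem}[{\cite[Theorem 3.1]{Wir26}}]\label{thm:main}
    Let $X$ be the range of a linear projection $P\colon M\to M$, and let $\Phi\colon X\to X$ be linear. Suppose that both $P$ and $\Phi$ are $\ast$-preserving and contractive for $\norm\cdot_\GNS$. Then
    \begin{equation*}
        \norm{\Phi(x)}_f\leq\norm{x}_f,\quad x\in X,\ f\in\OM_1.
    \end{equation*}
\end{theorem}
\begin{proof}
    The map $\Psi=\Phi\circ P$ is $\ast$-preserving and contractive for $\norm\cdot_\GNS$, and it agrees with $\Phi$ on $X$. Let $C$ be the contraction on $L^2(M,\phi)$ determined by $Cx\Omega_\phi=\Psi(x)\Omega_\phi$. By \eqref{eq:modular},
    \begin{equation*}
        Q_{\Delta_\phi}(Cx\Omega_\phi)=\norm{\Psi(x^\ast)\Omega_\phi}^2\leq\norm{x^\ast\Omega_\phi}^2=Q_{\Delta_\phi}(x\Omega_\phi),\quad x\in M.
    \end{equation*}
    Apply Proposition~\ref{prop:interpolation} with $A=\Delta_\phi$ and the core $M\Omega_\phi$.
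\end{proof}

\begin{remark}\label{rem:growth}
    In \cite{Wir26}, Löwner's theorem also serves to show that $\norm\cdot_f$ is finite. This too follows from Proposition~\ref{prop:interpolation}. For $0<s\leq t$, take $H=\IC^2$, $A=\operatorname{diag}(s,t)$, $C(a,b)=(0,\sqrt{s/t}\,a)$ and $\xi=(1,0)$ to obtain $\frac st f(t)\leq f(s)$. Since $f$ is nondecreasing, we conclude that $\min\{1,t\}\leq f(t)\leq\max\{1,t\}$ for $f\in\OM_1$. The upper bound gives
    \begin{equation}\label{eq:growth}
        \norm{x}_f^2\leq\norm{x}_\GNS^2+\norm{x^\ast}_\GNS^2,\quad x\in M.
    \end{equation}
    By the lower bound, $\norm{x}_f=0$ forces $x\Omega_\phi\in\ker\Delta_\phi$, and then $x=0$ by \eqref{eq:modular} and faithfulness of $\phi$.
\end{remark}

It remains to pass to semigroups, which we do along the lines of \cite{Wir26}. Let $(\Phi_t)_{t\geq0}$ be a \emph{quantum Markov semigroup} on $M$, that is, a point-weak$^\ast$ continuous semigroup of normal unital completely positive maps with $\Phi_0=\id_M$. Assume that $\phi\circ\Phi_t=\phi$ for all $t\geq 0$.

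\begin{corollary}[{\cite[Proposition 3.5]{Wir26}}]
    For every $f\in\OM_1$, the maps $\Phi_t$ induce a strongly continuous semigroup of contractions on the completion of $(M,\norm\cdot_f)$.
\end{corollary}
\begin{proof}
    The Kadison--Schwarz inequality $\Phi_t(x)^\ast\Phi_t(x)\leq\Phi_t(x^\ast x)$ and the invariance of $\phi$ show that $\Phi_t$ contracts $\norm\cdot_\GNS$. By Theorem~\ref{thm:main} with $P=\id_M$, it contracts $\norm\cdot_f$. For $x\in M$ we have
    \begin{equation*}
        \norm{\Phi_t(x)-x}_\GNS^2\leq 2\operatorname{Re}\phi\bigl(x^\ast(x-\Phi_t(x))\bigr)\to0\quad\text{as }t\to0.
    \end{equation*}
    The same holds for $x^\ast$, so $\norm{\Phi_t(x)-x}_f\to0$ by \eqref{eq:growth}. Strong continuity on the completion follows by density.
\end{proof}

The \emph{$f$-spectral gap} of $(\Phi_t)_{t\geq 0}$ is the supremum of the numbers $\lambda\geq0$ for which
\begin{equation}\label{eq:gap}
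    \norm{\Phi_t(x)}_f\leq e^{-\lambda t}\norm{x}_f,\quad x\in\ker\phi,\ t\geq0.
\end{equation}

\begin{corollary}[{\cite[Corollary 3.7]{Wir26}}]\label{cor:gap}
    The GNS spectral gap of $(\Phi_t)_{t\geq0}$ is a lower bound for its $f$-spectral gap for every $f\in\OM_1$, and hence for its KMS spectral gap.
\end{corollary}
\begin{proof}
    The projection $P(x)=x-\phi(x)1$ onto $\ker\phi$ is $\ast$-preserving, and $\norm{P(x)}_\GNS^2=\norm{x}_\GNS^2-\abs{\phi(x)}^2$. Moreover, $\Phi_t$ leaves $\ker\phi$ invariant. If \eqref{eq:gap} holds for the GNS norm, then Theorem~\ref{thm:main}, applied to $e^{\lambda t}\Phi_t|_{\ker\phi}$ for each $t\geq 0$, shows that it holds with the same $\lambda$ for every $f\in\OM_1$.
\end{proof}

\begin{remark}
    The case of a degenerate ground state \cite[Remark 3.9]{Wir26} is covered as well. There, $\ker\phi$ is replaced in \eqref{eq:gap} by $\ker E$, where $E$ is the $\phi$-preserving conditional expectation onto the fixed-point algebra. Since $\id_M-E$ is $\ast$-preserving and an orthogonal projection for the GNS inner product, it suffices to apply Theorem~\ref{thm:main} to $e^{\lambda t}\Phi_t\circ(\id_M-E)$ on $X=M$.
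\end{remark}

\begin{thebibliography}{FPSU25}

\bibitem[Ame14]{Ame14}
Y.~Ameur. Interpolation between Hilbert spaces. arXiv:1401.6090, 2014.

\bibitem[Don67]{Don67}
W.~F. Donoghue. The interpolation of quadratic norms. \emph{Acta Math.}, 118:251--270, 1967.

\bibitem[FL25]{FL25}
F.~Fagnola and Z.~Li. Spectral analysis for Gaussian quantum Markov semigroups. Preprint, 2025.

\bibitem[FPSU25]{FPSU25}
F.~Fagnola, D.~Poletti, E.~Sasso, and V.~Umanità. The spectral gap of a Gaussian quantum Markovian generator. \emph{J. Funct. Anal.}, 289, 2025.

\bibitem[GKS76]{GKS76}
V.~Gorini, A.~Kossakowski, and E.~C.~G. Sudarshan. Completely positive dynamical semigroups of $N$-level systems. \emph{J. Math. Phys.}, 17:821--825, 1976.

\bibitem[Han80]{Han80}
F.~Hansen. An operator inequality. \emph{Math. Ann.}, 246:249--250, 1980.

\bibitem[HP82]{HP82}
F.~Hansen and G.~K. Pedersen. Jensen's inequality for operators and Löwner's theorem. \emph{Math. Ann.}, 258:229--241, 1982.

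\bibitem[Li25]{Li25}
Z.~Li. On the existence of the KMS spectral gap in Gaussian quantum Markov semigroups. arXiv:2512.23414, 2025.

\bibitem[Lin76]{Lin76}
G.~Lindblad. On the generators of quantum dynamical semigroups. \emph{Comm. Math. Phys.}, 48:119--130, 1976.

\bibitem[Löw34]{Low34}
K.~Löwner. Über monotone Matrixfunktionen. \emph{Math. Z.}, 38:177--216, 1934.

\bibitem[Pet85]{Pet85}
D.~Petz. Quasi-entropies for states of a von Neumann algebra. \emph{Publ. Res. Inst. Math. Sci.}, 21:787--800, 1985.

\bibitem[PS07]{PS07}
D.~Petz and V.~E.~S. Szabó. From quasi-entropy to skew information. arXiv:0712.2881, 2007.

\bibitem[Rei25]{Rei25}
B.~M. Reible. Monotonicity of the relative entropy and the two-sided Bogoliubov inequality in von Neumann algebras. arXiv:2501.04564, 2025.

\bibitem[Sim19]{Sim19}
B.~Simon. \emph{Loewner's Theorem on Monotone Matrix Functions}, volume 354 of Grundlehren der mathematischen Wissenschaften. Springer, 2019.

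\bibitem[Wir26]{Wir26}
M.~Wirth. The KMS and GNS spectral gap of quantum Markov semigroups. arXiv:2604.21630, 2026.

\end{thebibliography}

\end{document}
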